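\documentclass[12pt, draftcls, onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\s}{\mathbf{s}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bD}{\boldsymbol{\Delta}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\Cfb}{C_{\mathrm{fb}}}
\newcommand{\pred}{\sigma^2_{\mathrm{pred}}}

\begin{document}

\title{\LARGE{How Much is Feedback Worth on Noncoherent Rayleigh Fading Channels in the Low-SNR Regime?}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the low-SNR capacity of stationary Rayleigh fading channels with output feedback and no channel state information. Without feedback, the capacity at average SNR $\rho$ is at most $\rho$. With feedback, under a mild condition on the Doppler spectrum, it is $(1-\pred+o(1))\,\rho\log\log(1/\rho)$, where $\pred$ is the error in predicting the fading from its noiseless past. The minimum energy per bit is therefore zero unless the fading is white. For slowly varying fading we find the first-order capacity jointly in the SNR, the peak power and the coherence length. On-off phase-shift keying with pilots attains it at all low SNRs that are not exponentially small in the coherence length. Although the ratio of the capacities with and without feedback is unbounded, their difference never exceeds $4.4$ nats.
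\end{abstract}

\section{Introduction}
\label{sec:intro}

Temporal correlation makes fading predictable, so a receiver without channel state information (CSI) can learn the channel from the signal it decodes. Zhang and Laneman \cite{zl} measured what this is worth to phase-shift keying (PSK) at low signal-to-noise ratio (SNR), and the peak-limited capacity was later found to second order in \cite{swhl}. If the transmitter hears nothing, the benefit has a ceiling. At average SNR $\rho$ the capacity is at most $\rho$, which corresponds to $-1.59$ dB per bit, and bursty inputs approach this value whatever the correlation \cite{kennedy,verdu02}. A transmitter that is given the fading for free can instead wait for its peaks and reach $\rho\log(1/\rho)$ \cite{bz}. A system with a return link lies between these cases, since it must pay for its knowledge of the fading with transmit energy. Training schemes for such systems are analyzed in \cite{bz,ah10,ah12}. We know of no matching converse, and even the order of the capacity appears to have been unknown.

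This paper finds that capacity to first order. There are two main results. First, for a fixed spectral density $S$ that has an integrable power greater than one, the feedback capacity satisfies
\begin{equation}
\label{eq:headline}
\Cfb=\left(1-\exp\left\{\frac{1}{2\pi}\int_{-\pi}^{\pi}\log S(\Omega)\,d\Omega\right\}+o(1)\right)\rho\log\log\frac1\rho
\quad\text{as }\rho\to0 .
\end{equation}
Under a large peak limit $A$, the double logarithm becomes $\log\min\{A,\log(1/\rho)\}$. Second, for fading whose coherence length $\ell$ tends to infinity,
\begin{equation}
\label{eq:N}
\Cfb=(1+o(1))\,\rho\log N,\qquad
N=\min\left\{\frac{\min\{A,1\}}{\rho},\;A\ell,\;\ell+\log\frac1\rho\right\},
\end{equation}
whenever $N\to\infty$. The converses cover all codes with noiseless output feedback. They rest on a bound for the energy that any adaptive transmitter must spend to find a strong channel. The matching schemes need one feedback bit per frame. In (\ref{eq:headline}) the gain comes from sending pilots at times that the receiver does not know.

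We also obtain the minimum energy per bit with feedback for every mixing fading law, Gaussian or not. For Rayleigh fading we show that feedback adds at most $4.4$ nats per symbol, for all spectra and all SNRs. Case studies treat a wideband channel made of many sub-bands, Gauss-Markov fading and Clarke's model. For Gauss-Markov fading with small innovation rate $\epsilon$, on-off quadrature PSK (QPSK) is first-order optimal down to $\rho=e^{-1/\epsilon}$.

Section \ref{sec:model} gives the model, the schemes and the tools for the converse. Section \ref{sec:fixed} treats a fixed spectrum, Section \ref{sec:slow} treats slow fading and wide bandwidth, and Section \ref{sec:conclusion} concludes. Random variables are bold, logarithms are natural, $u^+=\max\{u,0\}$, and $L=\log(1/\rho)$.

\section{Channel Model, Probing Schemes, and the Cost of Prediction}
\label{sec:model}

We use the discrete-time channel of \cite{zl}, with the SNR absorbed into the input:
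\begin{equation}
\label{eq:channel}
\x[k]=\h[k]\,\s[k]+\z[k],\qquad k=1,\ldots,n.
\end{equation}
The noise is independent and identically distributed (i.i.d.) $\CN(0,1)$. The fading is a stationary zero-mean circular complex Gaussian process with unit variance and spectral density $S(\Omega)$, and hence is mixing. The fading, the noise and the uniform message $\w$ are independent. The input $\s[k]$ is a function of $\w$ and $\x[1],\ldots,\x[k-1]$, subject to
\[
\frac1n\sum_{k=1}^n\E|\s[k]|^2\le\rho,\qquad |\s[k]|^2\le A,\qquad 0<\rho\le A\le\infty .
\]
Let $\Cfb=\Cfb(\rho,A)$ be the capacity, and let $C=C(\rho,A)$ be the capacity when the input depends on $\w$ alone. The variance of the best predictor of $\h[0]$ from its noiseless past is \cite[Ch.~XII]{doob}
\[
\nu=1-\pred,\qquad \pred=\exp\left\{\frac1{2\pi}\int_{-\pi}^{\pi}\log S(\Omega)\,d\Omega\right\}.
\]
By Jensen's inequality, $\nu>0$ unless the fading is white.

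For achievability we divide time into frames of $m$ slots. A \emph{strategy} chooses the inputs of one frame, within the peak limit, from the earlier outputs of that frame. The following standard lemma holds for any stationary mixing fading.

\begin{lem}
\label{lem:coding}
Let a random strategy $\mathbf u$, independent of the channel, have finite mean energy $E$ and finite information $I_0=I(\mathbf u;\x[1],\ldots,\x[m])$. Then $\Cfb\ge I_0/\max\{m,E/\rho\}$. If the strategies ignore the outputs, the same bound holds for $C$.
\end{lem}

{\it Proof:} Draw codewords of $F$ strategies i.i.d. Accept a codeword if the sum of its single-frame information densities exceeds $F(I_0-\delta)$. The transmitted strategies and their outputs form a stationary ergodic sequence, so the true codeword is accepted with probability tending to one. Any other codeword is independent of the outputs, and the exponential of its sum has conditional mean at most one. It is therefore accepted with probability at most $e^{-F(I_0-\delta)}$. The mean energy per frame of the codebook converges in probability to $E$. Appending silence to meet the average constraint gives the claim. {\bf Q.E.D.}

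Our frames have $d$ pilot slots followed by $b$ payload slots. The pilots are equal and have total energy $E_0$. The receiver forms a linear combination $\bxi$ of the outputs in the pilot slots, scaled so that $\bxi\sim\CN(0,1)$ when pilots are sent. It returns one bit, which says whether $|\bxi|^2\ge t$. We call this event a \emph{hit}, and only a hit is followed by a payload. This threshold test is taken from \cite{bz,ah10}.

We use the test in two ways. In \emph{on-off QPSK}, each active frame carries pilots and the payload is QPSK. In \emph{hidden probing}, pilots are sent in a tiny, message-dependent fraction of the frames, and the payload is an unmodulated burst. The information is then carried by the position of the burst, as in flash signaling \cite{verdu90,verdu02}. The receiver can compute its bit without knowing whether pilots were sent. Below, $\bar\h$ is the average of the fading over the payload slots.

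\begin{lem}
\label{lem:ach}
Fix $\delta\in(0,1/3)$ and $E_0>0$, and let $N\to\infty$. All other quantities may depend on $N$, provided that the pilots obey the peak limit. Then
\[
\Cfb\ge(1-3\delta)\,v\,\rho\log N
\]
for all large $N$ in each of the following cases.
\begin{enumerate}
\item[(a)] $d\le b$, $\ |\E\,\h[k]\bxi^*|^2\ge v$ for every payload slot $k$, and $\min\{A,1\}\min\{b,1/\rho\}\ge N^{1-\delta/2}$.
\item[(b)] $|\E\,\bar\h\bxi^*|^2\ge v$ with $v>0$ fixed, $\ bA\ge N^{1-\delta}$, and $(d+b)\rho\le e^{-N/4}$.
\end{enumerate}
\end{lem}

{\it Proof:} Take $t=(1-2\delta)\log N$, so that a probed frame has a hit with probability $q=N^{2\delta-1}$.

(a) After a hit, send i.i.d.\ QPSK symbols of power $A_1=\min\{A,1\}N^{-\delta}$. The mean payload energy satisfies $qbA_1\ge N^{\delta/2}\max\{1,b\rho\}$. It therefore dominates $E_0$ and exceeds $(d+b)\rho$.

Given $\bxi$ and a hit, each payload coefficient has a mean of squared modulus at least $vt$ and a Gaussian error of variance at most one. Since the envelope is constant, this error acts as Gaussian noise independent of the input \cite{zl}. The symbols are independent, so $I_0$ is at least the sum of their individual informations given $\bxi$:
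\[
I_0\ge qb\,I_{\mathrm Q}\!\left(\frac{vtA_1}{1+A_1}\right).
\]
Here $I_{\mathrm Q}$ is the information of QPSK in Gaussian noise as a function of SNR. It is increasing, and $I_{\mathrm Q}(u)\sim u$ as $u\to0$. As $tA_1\to0$, Lemma \ref{lem:coding} gives $\Cfb\ge(1-o(1))vt\rho$.

(b) Strategy 0 is silence. Strategy 1 sends the pilots and, after a hit, a constant payload of total energy $E_1=N^{1-\delta}$. Its mean energy is $E_0+N^\delta$. Choose it with probability
\[
p=\frac{(d+b)\rho}{E_0+N^\delta}\le e^{-N/4}.
\]
Let $P_0,P_1$ be the output laws of the two strategies, and let $\bar P$ be their mixture. Let $\mathbf y$ be the sum of the payload outputs divided by $\sqrt b$. Put $\Theta=(1-\delta)vtE_1$ and $\mathcal A=\{|\mathbf y|^2\ge\Theta\}$.

Under $P_1$, after a hit, $|\mathbf y|/\sqrt{E_1}\ge\sqrt{vt}-|\boldsymbol\zeta|$, where $\boldsymbol\zeta$ is Gaussian, independent of $\bxi$, and of variance at most two. Hence $P_1(\mathcal A)\ge(1-o(1))q$. Also $P_0(\mathcal A)=e^{-\Theta}$ and $\Theta\le N/4$ for large $N$, so $\bar P(\mathcal A)\le2e^{-\Theta}$. By data processing,
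\[
I_0\ge p\,D(P_1\|\bar P)\ge p\left[P_1(\mathcal A)\log\frac1{\bar P(\mathcal A)}-\log2\right]\ge p\,[(1-o(1))q\Theta-2\log2].
\]
Since $q\Theta=(1-\delta)vtN^\delta$, Lemma \ref{lem:coding} gives $\Cfb\ge(1-o(1))(1-\delta)vt\rho$. {\bf Q.E.D.}

We turn to the converse. By Fano's inequality it suffices to bound $I(\w;\x)/n$ for an arbitrary code, where $\x$ denotes all $n$ outputs. Since $\w$ is independent of the fading, the maximum-entropy property of the Gaussian law gives, for any fading law,
\begin{equation}
\label{eq:csi}
I(\w;\x)\le I(\w;\x\,|\,\h)\le\sum_{k}\E\log\left(1+|\h[k]|^2\,\mathbf p[k]\right),\qquad \mathbf p[k]=\E\left[|\s[k]|^2\,\middle|\,\h\right].
\end{equation}
This bound treats the fading as free, and we need one that charges for it.

Let $\F_k$ be generated by $\w,\x[1],\ldots,\x[k]$. Given these variables, the likelihood of the fading is proportional to $\prod_{j\le k}\exp(-|\x[j]-\h[j]\s[j]|^2)$, just as if the inputs had been fixed in advance. The posterior is therefore Gaussian (cf.\ \cite{ls}). Specifically, let $\g$ lie in the closed linear span of the fading, and put $r_j=\E\,\h[j]\g^*$ and $r=(r_1,\ldots,r_k)^{\mathsf T}$. Let $\bD=\mathrm{diag}(\s[1],\ldots,\s[k])$, and let $K$ be the covariance matrix of $\h[1],\ldots,\h[k]$. Given $\F_k$, the variable $\g$ is circular Gaussian about its conditional mean, with variance $\E|\g|^2-\mathbf V_k$, where
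\begin{equation}
\label{eq:V}
\mathbf V_k=r^\dag\bD^\dag(I+\bD K\bD^\dag)^{-1}\bD r\le\sum_{j\le k}|r_j|^2|\s[j]|^2 .
\end{equation}
We write $\hat\h[k]$ and $\boldsymbol\sigma^2[k]$ for the mean and variance of $\h[k]$ given $\F_{k-1}$.

The next lemma is the key step. An ordinary tail bound says that large estimates are rare. The lemma says that their number is also proportional to the energy spent, however the inputs are adapted.

\begin{lem}
\label{lem:cost}
Let $\g_1,\g_2,\ldots$ lie in the closed linear span of the fading, and let $k_i\le n$. Suppose that the projection of $\g_i$ on $\h[1],\ldots,\h[k_i]$ has variance at most $v$, where $v>0$, and that $\sum_i|\E\,\h[j]\g_i^*|^2\le\Lambda$ for every $j$. Then, for $t\ge2$,
\[
\sum_i\Pr\left\{\max_{k\le k_i}\left|\E[\g_i\,|\,\F_k]\right|^2>vt\right\}\le\frac{5\Lambda}{v}\,t^2e^{-t}\,n\rho .
\]
\end{lem}

{\it Proof:} Fix $i$, and let $\g$ be the projection of $\g_i$. Up to time $k_i$, it has the same conditional means and the same $r_j$ as $\g_i$. Let $\boldsymbol\tau$ be the first time at which the threshold is exceeded, or $k_i$ if there is none. This is a stopping time. Given $\F_{\boldsymbol\tau}$, therefore, $\g$ is Gaussian with some mean $\mathbf m$ and variance $\E|\g|^2-\mathbf V$, where $\mathbf V=\mathbf V_{\boldsymbol\tau}$.

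Put $\theta=(1-1/t)/v$ and $\kappa=1-\theta\,\E|\g|^2\ge1/t$. Computing $\E e^{\theta|\g|^2}$ directly and by conditioning gives
\[
\frac1\kappa=\E\left[\frac1{\kappa+\theta\mathbf V}\exp\frac{\theta|\mathbf m|^2}{\kappa+\theta\mathbf V}\right]
\ge\E\left[\frac1{\kappa+\theta\mathbf V}+e^{\theta|\mathbf m|^2}-1\right],
\]
because $0<\kappa+\theta\mathbf V\le1$. Hence
\[
\E\left[e^{\theta|\mathbf m|^2}-1\right]\le\frac{\theta\,\E\mathbf V}{\kappa^2}\le\frac{t^2}{v}\,\E\mathbf V .
\]
If the threshold is exceeded, then $e^{\theta|\mathbf m|^2}-1\ge e^{t-1}-1\ge e^t/5$. Apply Markov's inequality, bound $\mathbf V$ by (\ref{eq:V}), and sum over $i$. {\bf Q.E.D.}

To admit spectra such as Clarke's, which are not square integrable, we assume only that
\begin{equation}
\label{eq:moment}
\frac1{2\pi}\int_{-\pi}^{\pi}S^{1+\gamma}(\Omega)\,d\Omega\le B\ell^\gamma
\end{equation}
for some $\gamma>0$, $B<\infty$ and $\ell\ge1$. Let $\h^{\mathcal O}$ denote the component of the fading on a set $\mathcal O$ of frequencies. By Parseval's identity,
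\begin{equation}
\label{eq:parseval}
\sum_k\left|\E\,\h[j]\,\h^{\mathcal O}[k]^*\right|^2=\frac1{2\pi}\int_{\mathcal O}S^2\,d\Omega\le\sup_{\mathcal O}S\cdot\E|\h^{\mathcal O}[0]|^2 .
\end{equation}
A hat on any component at time $k$ denotes its mean given $\F_{k-1}$.

\begin{lem}
\label{lem:tail}
Assume (\ref{eq:moment}), let $\eta\in(0,1)$, and put $\mu=(\sqrt\nu+2\eta)^2$. There are constants $a$ and $c$, depending only on $B,\gamma,\eta$, with the following property. Write $\h=\h'+\h''$, where $\h'$ is the component on $\{S\le a\ell\}$. Then, for $t\ge2$, each of the sums
\[
\sum_{k}\Pr\{|\hat\h''[k]|>\eta\sqrt t\},\qquad
\sum_{k}\Pr\{|\hat\h[k]|^2>\mu t\},\qquad
\sum_{k}\E\left(|\hat\h[k]|^2-\mu t\right)^+
\]
over $1\le k\le n$ is at most $c\,\ell\,t^2e^{-t}n\rho$.
\end{lem}

{\it Proof:} For $i\ge1$, let $\h^{(i)}$ be the component on $\{e^{i-1}\ell<S\le e^i\ell\}$. By (\ref{eq:moment}), its variance is at most $v_i=Be^{-\gamma(i-1)}$. Choose $i_0\ge0$ such that $\sum_{i>i_0}\sqrt{(1+i)v_i}\le\eta$, and put $a=e^{i_0}$. Then $\h''=\sum_{i>i_0}\h^{(i)}$ has variance at most $\eta^2$.

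By (\ref{eq:parseval}), Lemma \ref{lem:cost} applies to the variables $\h^{(i)}[k]$, observed up to time $k-1$, with $v=v_i$ and $\Lambda=e^i\ell v_i$. Use it at level $t+2i$, which is at most $(1+i)t$:
\[
\sum_k\Pr\left\{|\hat\h^{(i)}[k]|^2>(1+i)v_it\right\}\le5(1+i)^2e^{-i}\,\ell\,t^2e^{-t}n\rho .
\]
A union bound over $i>i_0$ bounds the first sum.

The projection of $\h'[k]=\h[k]-\h''[k]$ on $\h[1],\ldots,\h[k-1]$ has variance at most $v=(\sqrt\nu+\eta)^2$, and $v\ge\eta^2$. Lemma \ref{lem:cost} with $\Lambda=a\ell$ gives
\[
\sum_k\Pr\{|\hat\h'[k]|>(\sqrt\nu+\eta)\sqrt t\}\le5a\eta^{-2}\ell\,t^2e^{-t}n\rho .
\]
Together with the first bound, this bounds the second sum. Integrating over the level bounds the third, since $\mu\le9$ and $\int_t^\infty u^2e^{-u}du\le3t^2e^{-t}$. {\bf Q.E.D.}

It remains to limit the information sent while the prediction is large. We compare the output with an auxiliary law, as in the duality method of \cite{lm}. Partition time into consecutive blocks of length $b$, and fix a threshold $G>0$. Let
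\[
X=\sum_{k=1}^n\E\left(|\hat\h[k]|^2-G\right)^+,
\]
and let $\Pi$ be the expected number of blocks that contain a slot $k\le n$ with $|\hat\h[k]|^2>G$.

\begin{lem}
\label{lem:info}
Every feedback code satisfies
\begin{align}
I(\w;\x)&\le(G+1)n\rho+AX\qquad\text{if }A<\infty,\label{eq:info1}\\
I(\w;\x)&\le(G+1)n\rho+X+\Pi\left[(G+1)b+\log\frac{en}{\Pi}\right].\label{eq:info2}
\end{align}
The right side of (\ref{eq:info2}) is increasing in $\Pi$ on $[0,n]$.
\end{lem}

{\it Proof:} Given $\F_{k-1}$, the output $\x[k]$ has law $\mathbf P_k=\CN(\hat\h[k]\s[k],1+\boldsymbol\sigma^2[k]|\s[k]|^2)$. With $q_0=\CN(0,1)$, and suppressing the time index on the right,
\begin{equation}
\label{eq:div}
D(\mathbf P_k\|q_0)=|\hat\h|^2|\s|^2+\boldsymbol\sigma^2|\s|^2-\log(1+\boldsymbol\sigma^2|\s|^2)\le(|\hat\h|^2+1)|\s|^2 .
\end{equation}
Since $I(\w;\x)\le\sum_k\E D(\mathbf P_k\|q_0)$, we obtain (\ref{eq:info1}).

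For (\ref{eq:info2}), let $q_1(x)=\pi^{-1}(1+|x|^2)^{-2}$. The entropy of $\mathbf P_k$ is at least $\log\pi e$, so Jensen's inequality gives
\[
D(\mathbf P_k\|q_1)\le-1+2\log(2+|\s|^2)+2\log(1+|\hat\h|^2)\le|\s|^2+|\hat\h|^2+1 .
\]
In each block, let $\mathbf j[k]=1$ from the first slot with $|\hat\h[k]|^2>G$ to the end of the block, and let $\mathbf j[k]=0$ otherwise. Then $\mathbf j[k]$ is $\F_{k-1}$-measurable. Take the auxiliary density
\[
Q(x)=\sum_{j\in\{0,1\}^n}\Pr\{\mathbf j=j\}\prod_kq_{j[k]}(x[k]).
\]
We have $I(\w;\x)\le\E\log[p(\x|\w)/Q(\x)]$. Keeping only the term $j=\mathbf j$ in $Q$ gives
\[
I(\w;\x)\le H(\mathbf j)+\sum_k\E D(\mathbf P_k\|q_{\mathbf j[k]})\le H(\mathbf j)+(G+1)n\rho+X+(G+1)b\Pi .
\]
The sequence $\mathbf j$ is determined by the first exceedance in each block. These times form a subset of $\{1,\ldots,n\}$ of expected size $\Pi$, so $H(\mathbf j)\le\Pi\log(en/\Pi)$. {\bf Q.E.D.}

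\section{Asymptotic Feedback Capacity at Low SNR}
\label{sec:fixed}

We first keep the spectrum fixed.

\begin{thm}
\label{thm:fixed}
Suppose that $S^{1+\gamma}$ is integrable for some $\gamma>0$. As $\rho\to0$ and $A\to\infty$ in any manner, with $A=\infty$ allowed,
\begin{equation}
\label{eq:fixed}
\Cfb(\rho,A)=\left(1-\pred+o(1)\right)\rho\,\log\min\left\{A,\ \log\frac1\rho\right\}.
\end{equation}
\end{thm}

{\it Proof:} In this proof $N=\min\{A,L\}$.

For the converse, fix $\eta\in(0,1)$ and take $\ell=b=1$, $t=(1+\eta)\log N$ and $G=\mu t$. By Lemma \ref{lem:tail}, both $X$ and $\Pi$ are at most $n\rho N^{-1-\eta/2}$ for large $N$. If $N=A$, then (\ref{eq:info1}) gives
\[
\frac{I(\w;\x)}{n\rho}\le G+1+N^{-\eta/2}.
\]
If $N=L$, then (\ref{eq:info2}) gives
\[
\frac{I(\w;\x)}{n\rho}\le G+1+N^{-1-\eta/2}\,(G+3+L+2\log N)=G+1+o(1).
\]
Neither bound depends on $n$. Since $G=(1+\eta)(\sqrt\nu+2\eta)^2\log N$ and $\eta$ is arbitrary, the converse follows. Note that its error term depends on $S$ only through $B$ and $\gamma$.

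For achievability we may assume $\nu>0$. Fix $\delta\in(0,1/3)$. The variance of the predictor based on $d$ noiseless samples tends to $\nu$ as $d\to\infty$. We can therefore fix $d$, and then $E_0$, so that the predictor of $\h[d+1]$ from the pilot outputs has variance at least $v=(1-\delta)\nu$. Let $\bxi$ be this predictor, normalized, and take $b=1$. For large $N$ the pilots obey the peak limit, $A\ge N^{1-\delta}$, and $(d+1)\rho\le(d+1)e^{-N}\le e^{-N/4}$. Apply Lemma \ref{lem:ach}(b) and let $\delta\to0$. {\bf Q.E.D.}

Some condition on the spectrum is necessary. Let the autocorrelation at lag $k$ be $\sum_{i\ge1}2^{-i}(1-\epsilon_i)^{|k|/2}$ with $\epsilon_i=\exp(-16^i)$. Take $A=\infty$, $\rho=\epsilon_i$, $N=1/\rho$, $d=b=\lfloor N/4\rfloor$ and $E_0=1$, and let $\bxi$ be the normalized sum of the pilot outputs. All correlations within a frame are at least $2^{-i-1}$, so Lemma \ref{lem:ach}(a) applies with $v=4^{-i}/8$. With $\delta=1/6$ it gives $\Cfb\ge\rho\sqrt{\log(1/\rho)}/16$ along this sequence of SNRs, which exceeds (\ref{eq:fixed}).

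\subsection{Comparison with the Limit of $-1.59$ dB per Bit}

Without feedback, $C(\rho,\infty)/\rho\to1$ for general fading laws \cite{verdu02}, and a finite peak limit makes the capacity per unit energy smaller than one \cite{sh}. By Theorem \ref{thm:fixed}, with feedback the capacity per unit energy grows like $\nu\log A$ and is infinite for $A=\infty$, unless the fading is white. The next result covers laws other than Rayleigh.

\begin{thm}
\label{thm:general}
For any stationary mixing fading process with $\E|\h[0]|^2=1$,
\[
\lim_{\rho\to0}\frac{\Cfb(\rho,\infty)}{\rho}=g^\star,\qquad
g^\star=\operatorname*{ess\,sup}\ \E\left[|\h[0]|^2\,\middle|\,\h[-1],\h[-2],\ldots\right].
\]
\end{thm}

{\it Proof:} The input $\s[k]$ is a function of the message, the past noise and the past fading. Hence $\E|\h[k]\s[k]|^2\le g^\star\E|\s[k]|^2$, and (\ref{eq:csi}) gives $\Cfb\le g^\star\rho$.

Now let $g<g^\star$. By martingale convergence, there are $d$ and a Borel function $0\le\phi\le1$ such that
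\[
\E\left[(|\h[d+1]|^2-g)\,\phi(\h[1],\ldots,\h[d])\right]>0 .
\]
By approximation, $\phi$ may be taken continuous. The inequality then persists when the arguments of $\phi$ are replaced by the rescaled outputs of $d$ pilots of sufficiently large total energy $E_0$. Some superlevel set of $\phi$ thus gives an event $\mathcal A$, determined by the pilot outputs, with probability $q>0$ and $g'=\E[|\h[d+1]|^2\,|\,\mathcal A]>g$.

Let strategy 0 be silence. Let strategy 1 send the pilots and then, on $\mathcal A$, one symbol of energy $E_1$. Denote their output laws by $P_0$ and $P_1$. The chain rule, convexity of divergence and the maximum-entropy bound give
\[
D(P_1\|P_0)\ge q\,[E_1g'-\log(1+E_1g')].
\]
If strategy 1 has probability $p$, then $I_0\ge pD(P_1\|pP_1+(1-p)P_0)$. As in \cite{verdu90}, lower semicontinuity gives $\liminf_{p\to0}I_0/p\ge D(P_1\|P_0)$. By Lemma \ref{lem:coding},
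\[
\liminf_{\rho\to0}\frac{\Cfb}{\rho}\ge\frac{q\,[E_1g'-\log(1+E_1g')]}{E_0+qE_1}.
\]
Let $E_1\to\infty$ and then $g\to g^\star$. {\bf Q.E.D.}

The minimum energy per bit, relative to the noise level, is thus $(\log2)/g^\star$. It lies below $-1.59$ dB exactly when the past of the fading changes its expected power.

\subsection{Comparison with Peak-Limited PSK}

The gain requires a peak power well above the average. Suppose that $A=\rho$, as in \cite{zl}, and let
\[
\sigma^2_\infty=\frac1\rho\left(\exp\left\{\frac1{2\pi}\int_{-\pi}^{\pi}\log(1+\rho S)\,d\Omega\right\}-1\right)
\]
be the error in predicting the fading from an infinite past of full-power pilots. Weaker or fewer inputs can only increase the posterior variance. Hence $\boldsymbol\sigma^2[k]\ge\sigma_\infty^2$ and $\E|\hat\h[k]|^2\le1-\sigma^2_\infty$. Using $u-\log(1+u)\le u^2/2$ in (\ref{eq:div}), we obtain
\begin{equation}
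\label{eq:peakonly}
\Cfb(\rho,\rho)\le\rho(1-\sigma^2_\infty)+\rho^2/2 .
\end{equation}
The first term is the asymptotic rate of PSK with recursive training in both regimes studied in \cite{zl}. Their two conclusions therefore hold even against feedback codes. For a square-integrable spectrum, PSK loses at most $\rho^2/2+o(\rho^2)$, and it loses nothing per unit time as the symbol duration tends to zero.

\subsection{Comparison with the High-SNR Behavior}

When $\pred>0$, the high-SNR capacity is $\log\log\rho+\log(1/\pred)$ plus an absolute constant and a vanishing term \cite{lm}. Moser \cite{moser} showed that feedback does not change this expansion. Theorem \ref{thm:fixed} gives a second double logarithm at the other end of the SNR range, governed by the same prediction error.

Without feedback, the relevant low-SNR quantity is $\int S^2$, and two examples in \cite{zl} show that it is unrelated to $\pred$. Feedback reverses the ranking of those examples. Their nearly white spectrum with a narrow notch has $\nu=1$, the largest possible coefficient in (\ref{eq:fixed}). Their nearly white spectrum with a narrow spike has $\nu$ close to zero.

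For additive colored Gaussian noise, feedback at most doubles the capacity and adds at most half a bit per real symbol \cite{cp}. By Theorem \ref{thm:fixed}, the first statement has no analogue for fading. The second does.

\begin{thm}
\label{thm:additive}
For every spectral density $S$ and all $0<\rho\le A\le\infty$, we have $\Cfb(\rho,A)\le C(\rho,A)+4.4$.
\end{thm}

{\it Proof:} Take a feedback code, and let $\bD$ and $K$ refer to all $n$ slots. Write $\mathsf h$ for differential entropy. The product of the conditional output variances is $\det(I+\bD K\bD^\dag)$, so
\[
I(\w;\x)=\mathsf h(\x)-\E\log\det\left(\pi e(I+\bD K\bD^\dag)\right).
\]
Partition the plane into the disc $|s|^2<1$, with index $0$, and the rings $2^{j-1}\le|s|^2<2^j$, with indices $j\ge1$. Let $\mathbf j[k]$ be the index of $\s[k]$, and put $\Gamma=H(\mathbf j)+\sum_k\E\mathbf j[k]\log2$. Since $\E[2^{-\mathbf j[k]}|\x[k]|^2]\le2$,
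\begin{equation}
\label{eq:hx}
\mathsf h(\x)\le H(\mathbf j)+\sum_k\mathsf h(\x[k]\,|\,\mathbf j[k])\le\Gamma+n\log2\pi e .
\end{equation}
If $\rho\le1$, then $\mathbf j[k]\le|\s[k]|^2$ has time-averaged mean at most one. The geometric law maximizes entropy, so $H(\mathbf j)\le2n\log2$, and $I(\w;\x)\le4n\log2<4.4n$.

Let $\rho>1$. Given $\mathbf j$, draw independent points uniformly from the indicated cells and divide them by $\sqrt3$. Call the result $\tilde\s$. Then $|\tilde\s[k]|^2\le(1+2|\s[k]|^2)/3$, so $\tilde\s$ meets both power constraints. Cell $j$ has area at least $\pi2^{j-1}$, so $\mathsf h(\tilde\s)\ge\Gamma+n\log(\pi/6)$.

Send $\tilde\s$ without feedback over an independent copy of the channel. Conditioning the output $\tilde\x$ on that copy's fading and noise gives $\mathsf h(\tilde\x)\ge\mathsf h(\tilde\s)-n\gamma_{\mathrm E}$, where $\gamma_{\mathrm E}=-\E\log|\h[0]|^2$ is Euler's constant. With $\tilde\bD=\mathrm{diag}(\tilde\s)$,
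\begin{align*}
\det(I+\tilde\bD K\tilde\bD^\dag)&\le\det(I+K/3+K^{1/2}\bD^\dag\bD K^{1/2})\\
&\le\det(I+K/3)\det(I+\bD K\bD^\dag)\le(4/3)^n\det(I+\bD K\bD^\dag).
\end{align*}
Comparing with (\ref{eq:hx}), we find $I(\tilde\s;\tilde\x)\ge I(\w;\x)-n(1+\gamma_{\mathrm E}+\log16)$. The constant is less than $4.4$, and $C\ge I(\tilde\s;\tilde\x)/n$ by Lemma \ref{lem:coding}. {\bf Q.E.D.}

\subsection{Case Study: Many Independent Sub-Bands}

Let $W$ sub-bands fade independently with a common spectrum that satisfies the hypothesis of Theorem \ref{thm:fixed}. They share a fixed total average SNR $P$, and there is no peak limit. Without feedback, the total capacity tends to $P$ as $W\to\infty$. With feedback it is
\begin{equation}
\label{eq:subbands}
\left(1-\pred+o(1)\right)P\log\log W .
\end{equation}
For achievability, use each sub-band at $\rho=P/W$. For the converse, list the symbols of the sub-bands in turn and allow feedback after each one. This produces the channel (\ref{eq:channel}) with spectrum $S(W\Omega)$, extended periodically. That spectrum has the same $\nu$, $B$ and $\gamma$ for every $W$, so the converse of Theorem \ref{thm:fixed} holds uniformly in $W$. Thus feedback makes the infinite-bandwidth capacity infinite whenever the fading is correlated in time.

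\section{Slow Fading and Widening the Input Bandwidth}
\label{sec:slow}

Theorem \ref{thm:fixed} lets the SNR vanish before the fading becomes slow. We now let all parameters vary together. Consider a family of fading processes indexed by $\ell$. We say that they have \emph{coherence length} $\ell$ if (\ref{eq:moment}) holds with fixed $B$ and $\gamma$, and if
\begin{equation}
\label{eq:modulus}
\E|\h[k]-\h[0]|^2\le\psi(|k|/\ell)
\end{equation}
for a fixed nondecreasing function $\psi$ with $\psi(u)\to0$ as $u\to0$. Condition (\ref{eq:moment}) limits the memory from above, and (\ref{eq:modulus}) limits it from below.

\begin{thm}
\label{thm:slow}
Let the fading have coherence length $\ell$, and let $N$ be given by (\ref{eq:N}). If $\ell$, $\rho$ and $A$ vary so that $\ell\to\infty$ and $N\to\infty$, then
\[
\Cfb(\rho,A)=(1+o(1))\,\rho\log N .
\]
This rate is attained by on-off QPSK when $\rho>e^{-\ell}$, and by hidden probing when $\rho\le e^{-\ell}$.
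\end{thm}

{\it Proof:} We prove the converse separately for each term that can attain the minimum in (\ref{eq:N}).

\emph{Case 1: $N=\min\{A,1\}/\rho$.} For $t\ge1$, $g\ge0$ and $0\le p\le A$,
\[
\log(1+gp)\le tp+\min\{A,1\}(g-t)^+ .
\]
Indeed, the left side is at most $gp$, and for $g>t$ it is also at most $\log(1+tp)+\log(g/t)$. Since $\E(|\h[k]|^2-t)^+=e^{-t}$, the bound (\ref{eq:csi}) with $t=\log N$ gives $\Cfb\le\rho(\log N+1)$.

In the other two cases, fix $\eta\in(0,1)$ and put $t=(1+\eta)\log N$ and $G=(1+3\eta)^2t$. Constants $c$ may depend on $B,\gamma,\psi,\eta$. As $G\ge\mu t$, Lemma \ref{lem:tail} gives $X\le n\rho\,\ell N^{-1-\eta/2}$ for large $N$.

\emph{Case 2: $N=A\ell$.} Now (\ref{eq:info1}) gives $\Cfb\le\rho(G+1+N^{-\eta/2})$.

\emph{Case 3: $N=\ell+L$.} Choose $\beta\in(0,1]$ with $\psi(\beta)\le\eta^2$, and take blocks of length $b=\lfloor\beta\ell\rfloor$. For large $\ell$ we have $b\ge\beta\ell/2$. With $\h'$ and $\h''$ from Lemma \ref{lem:tail}, write, for $k$ in a block $\mathcal B$,
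\[
\h[k]=\bar\h'_{\mathcal B}+\left(\h'[k]-\bar\h'_{\mathcal B}\right)+\h''[k],
\]
where $\bar\h'_{\mathcal B}$ is the average of $\h'$ over $\mathcal B$. We bound the predictions of the three terms in turn.
\begin{itemize}
\item The block averages have variance at most one. By the Cauchy-Schwarz inequality and (\ref{eq:parseval}), $\sum_{\mathcal B}|\E\,\h[j]\bar\h'^{\,*}_{\mathcal B}|^2\le a\ell/b\le2a/\beta$. By Lemma \ref{lem:cost}, the expected number of blocks whose estimated average ever exceeds $\sqrt t$ in modulus is at most $c\,t^2e^{-t}n\rho$.
\item Increments of $\h'$ have no larger variance than those of $\h$. By (\ref{eq:modulus}), the middle term therefore has variance at most $\eta^2$. Subtracting block averages from a sequence does not increase its sum of squares, so (\ref{eq:parseval}) allows $\Lambda=a\ell$. By Lemma \ref{lem:cost} at level $2t$, the expected number of slots in which its prediction exceeds $\eta\sqrt{2t}$ in modulus is at most $c\,\ell t^2e^{-2t}n\rho$.
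\item The same bound holds for $\hat\h''$, by Lemma \ref{lem:tail} at level $2t$.
\end{itemize}
In a block with none of these events, $|\hat\h[k]|\le(1+2\sqrt2\,\eta)\sqrt t\le\sqrt G$ throughout. Since $\ell e^{-t}\le1$, it follows that
\[
\Pi\le c\,t^2e^{-t}n\rho\le n\rho N^{-1-\eta/2}
\]
for large $N$. We also have $b\le\ell\le N$ and $L\le N$. Hence (\ref{eq:info2}) gives
\[
\frac{\Cfb}{\rho}\le G+1+N^{-1-\eta/2}\cdot O(N\log N)=G+1+o(1).
\]
Letting $\eta\to0$ completes the converse.

For achievability, fix $\delta\in(0,1/3)$. Choose $\beta\in(0,1/2]$ with $\psi(2\beta)\le\delta^2/16$, and take $d=b=\lfloor\beta\ell\rfloor$ and $E_0=16/\delta^2$. The pilots obey the peak limit for large $N$, because $A\ell\ge N$.

Let $\bxi'$ be the sum of the pilot outputs divided by $\sqrt{E_0d}$. It equals the average fading over the pilot slots plus noise of variance $1/E_0$. Its root-mean-square distance from each payload coefficient, and hence from $\bar\h$, is at most $\delta/2$. Moreover, $\E|\bar\h|^2\ge(1-\delta/4)^2$. The projections of these variables on $\bxi'$ therefore have variance at least $v=1-\delta$. Let $\bxi$ be $\bxi'$, normalized.

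If $L<\ell$, then $N\le2\min\{A,1\}\ell$ and $N\le\min\{A,1\}/\rho$. Thus $\min\{A,1\}\min\{b,1/\rho\}\ge\beta N/4$, and Lemma \ref{lem:ach}(a) applies. If $L\ge\ell$, then $N\le2L$, so that
\[
(d+b)\rho\le Le^{-L}\le e^{-N/4},\qquad bA\ge\beta N/2,
\]
and Lemma \ref{lem:ach}(b) applies. In both cases $\Cfb\ge(1-3\delta)(1-\delta)\rho\log N$ for large $N$. Let $\delta\to0$. {\bf Q.E.D.}

The closest earlier results are for block fading, in which the coefficient is redrawn independently every $\ell$ slots. Borade and Zheng \cite{bz} achieved $\rho\log\ell$ for large $\ell\le1/\rho$. Agarwal and Honig \cite{ah10} obtained the same growth in $\ell$ on a wideband channel.

Formula (\ref{eq:N}) also holds for that model, for any $\ell\ge2$, whenever $N\to\infty$. Lemmas \ref{lem:cost} and \ref{lem:info} do not use stationarity. Applying the former to the block coefficients, with $v=\Lambda=1$ and $G=t$, gives $\Pi\le5t^2e^{-t}n\rho$ and, by integration, $X\le15\ell t^2e^{-t}n\rho$. These are the two estimates used above. For achievability, align the frames with the blocks and take $d=\lfloor\ell/2\rfloor$ and $b=\ell-d$.

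Consequently, for $A=\infty$, $\ell\to\infty$ and $\ell\le1/\rho$, the rate $\rho\log\ell$ is first-order optimal exactly when $\log\ell\ge(1-o(1))\log\log(1/\rho)$. At any fixed $\ell$, hidden probing improves on it by an unbounded factor as $\rho\to0$.

\subsection{An Intuitive Explanation of Theorem \ref{thm:slow}}

This subsection is informal and is not used in any proof. A transmitter that uses only channels of power gain $t$ earns up to $t$ nats per unit of energy. Such channels occupy a fraction $e^{-t}$ of the time, and Lemma \ref{lem:cost} says that finding one costs about $e^t$ units of energy. Ignoring powers of $t$, there are three limits on $e^t$.

First, the good slots must absorb the whole power budget. A typical good slot can use energy $\min\{A,1\}$ efficiently, which gives $e^t\le\min\{A,1\}/\rho$. Second, each search must be repaid before the channel changes, and at most $A\ell$ units can be spent in that time. This gives $e^t\le A\ell$. Third, the payload must carry information in proportion to its energy. Its symbols can carry about $\ell$ nats efficiently, and its position can carry about $\log(1/\rho)$ more. This gives $e^t\le\ell+\log(1/\rho)$.

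Pilots at known times disclose where the payload may occur, and so forfeit the last term. Hiding them recovers it.

\subsection{Case Study: Gauss-Markov Fading}

Let the autocorrelation at lag $k$ be $(1-\epsilon)^{|k|/2}$. Then $\pred=\epsilon$, and for fixed $\epsilon<1$ Theorem \ref{thm:fixed} gives
\[
\Cfb(\rho,\infty)\sim(1-\epsilon)\,\rho\log\log(1/\rho).
\]
The mean square of the spectrum is $2/\epsilon-1$ \cite{zl}, and $\E|\h[k]-\h[0]|^2\le2|k|\epsilon$. The family therefore has coherence length $\ell=1/\epsilon$. As $\epsilon$ and $\rho$ tend to zero with $A=\infty$, Theorem \ref{thm:slow} gives three regimes:
\begin{itemize}
\item For $\rho\ge\epsilon$, $\ \Cfb\sim\rho\log(1/\rho)$, as if both ends had perfect CSI.
\item For $e^{-1/\epsilon}\le\rho\le\epsilon$, $\ \Cfb\sim\rho\log(1/\epsilon)$.
\item For $\rho\le e^{-1/\epsilon}$, $\ \Cfb\sim\rho\log\log(1/\rho)$.
\end{itemize}
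The threshold $\rho=\epsilon$ is also where PSK without feedback passes from linear to quadratic behavior \cite{zl}. With feedback and the freedom to switch off, QPSK stays first-order optimal throughout the first two regimes. In the third, any input with a fixed peak limit remains confined to $(1+o(1))\rho\log(1/\epsilon)$. Adaptive training for this fading model was studied in \cite{ah12}.

\subsection{Case Study: Continuous-Time Fading and Clarke's Model}

Let a unit-variance continuous-time Rayleigh process $\h_{\mathrm c}$ have spectral density $S_{\mathrm c}$, with $S_{\mathrm c}^{1+\gamma}$ integrable. As in \cite{zl}, use inputs that are constant over symbols of duration $T$, together with a matched filter. Then $\h[k]$ is the average of $\h_{\mathrm c}$ over symbol $k$ divided by $\sqrt{\kappa_T}$, where $\kappa_T$ is the variance of that average and tends to one as $T\to0$. Its spectrum is
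\[
S(\Omega)=\frac1{\kappa_TT}\sum_{i=-\infty}^{\infty}S_{\mathrm c}\!\left(\frac{\Omega+2\pi i}{T}\right)\frac{4\sin^2(\Omega/2)}{(\Omega+2\pi i)^2}.
\]
The last factors sum to one, so Jensen's inequality gives
\[
\int_{-\pi}^{\pi}S^{1+\gamma}d\Omega\le\kappa_T^{-1-\gamma}\,T^{-\gamma}\int_{-\infty}^{\infty}S_{\mathrm c}^{1+\gamma}d\omega .
\]
Mean-square continuity of $\h_{\mathrm c}$ gives (\ref{eq:modulus}). Hence the coherence length is $\ell=1/T$ for small $T$.

Average power $P$ and peak power $P_{\mathrm{pk}}$ correspond to $\rho=\kappa_TPT$ and $A=\kappa_TP_{\mathrm{pk}}T$. For fixed $P$, as $T\to0$ and $P_{\mathrm{pk}}\to\infty$ in any manner, Theorem \ref{thm:slow} gives
\[
\frac{\Cfb}{T}\sim P\log\min\{P_{\mathrm{pk}},\,1/T\}
\]
nats per unit time, and on-off QPSK attains this rate. Without feedback the rate never exceeds $P$.

Clarke's spectrum is $S_{\mathrm c}(\omega)=2(\omega_m^2-\omega^2)^{-1/2}$ for $|\omega|<\omega_m$ and zero elsewhere. It is not square integrable, but it satisfies our condition for every $\gamma<1$. If $T$ is fixed with $\omega_mT<\pi$, the discrete-time spectrum vanishes on an interval, so $\pred=0$. Theorem \ref{thm:fixed} then gives $\Cfb(\rho,\infty)\sim\rho\log\log(1/\rho)$, whatever the Doppler frequency in this range.

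\section{Concluding Remarks}
\label{sec:conclusion}

At low SNR, memory in the fading can at best restore the coherent rate $\rho$ if only the receiver exploits it. Once the transmitter can exploit it as well, the gain is unbounded, and it is set by the energy needed to find a strong channel. Lemma \ref{lem:cost} bounds this energy from below for every adaptive code. Threshold tests with one feedback bit per frame meet the bound to first order.

PSK again performs well. Under a peak limit alone, feedback codes cannot improve on its wideband rate. When the peak may exceed the average and the fading is slow, switching QPSK on and off is first-order optimal except at SNRs exponentially small in the coherence length. Our formulas are asymptotic, and the double logarithm grows very slowly, so they should not be read as numerical estimates at moderate SNR. Lower-order terms, noisy return links, multiple antennas and spectra outside (\ref{eq:moment}) remain to be treated.

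\begin{thebibliography}{99}

\bibitem{zl} W. Zhang and J. N. Laneman, ``How good is phase-shift keying for peak-limited Rayleigh fading channels in the low-SNR regime?'' arXiv preprint, Aug. 2005.

\bibitem{swhl} V. Sethuraman, L. Wang, B. Hajek, and A. Lapidoth, ``Low-SNR capacity of noncoherent fading channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 55, 2009. arXiv:0712.2872.

\bibitem{kennedy} R. S. Kennedy, \emph{Fading Dispersive Communication Channels}. Wiley, 1969.

\bibitem{verdu02} S. Verd\'u, ``Spectral efficiency in the wideband regime,'' \emph{IEEE Trans. Inf. Theory}, vol. 48, 2002.

\bibitem{bz} S. Borade and L. Zheng, ``Wideband fading channels with feedback,'' \emph{IEEE Trans. Inf. Theory}, vol. 56, 2010.

\bibitem{ah10} M. Agarwal and M. L. Honig, ``Wideband fading channel capacity with training and partial feedback,'' \emph{IEEE Trans. Inf. Theory}, vol. 56, 2010.

\bibitem{ah12} M. Agarwal and M. L. Honig, ``Adaptive training for correlated fading channels with feedback,'' \emph{IEEE Trans. Inf. Theory}, vol. 58, 2012.

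\bibitem{doob} J. L. Doob, \emph{Stochastic Processes}. Wiley, 1953.

\bibitem{verdu90} S. Verd\'u, ``On channel capacity per unit cost,'' \emph{IEEE Trans. Inf. Theory}, vol. 36, 1990.

\bibitem{ls} R. S. Liptser and A. N. Shiryaev, \emph{Statistics of Random Processes II: Applications}, 2nd ed. Springer, 2001.

\bibitem{lm} A. Lapidoth and S. M. Moser, ``Capacity bounds via duality with applications to multiple-antenna systems on flat-fading channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 49, 2003.

\bibitem{sh} V. Sethuraman and B. Hajek, ``Capacity per unit energy of fading channels with a peak constraint,'' \emph{IEEE Trans. Inf. Theory}, vol. 51, 2005. arXiv:cs/0504085.

\bibitem{moser} S. M. Moser, ``Impact of feedback and side-information on the asymptotic capacity of single-input multiple-output fading channels with memory,'' \emph{IEEE Trans. Inf. Theory}, vol. 60, 2014.

\bibitem{cp} T. M. Cover and S. Pombra, ``Gaussian feedback capacity,'' \emph{IEEE Trans. Inf. Theory}, vol. 35, 1989.

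\end{thebibliography}

\end{document}
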